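\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\tO}{\widetilde{O}}

\title{The existence of designs by random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Keevash's theorem that a divisible, extendable
uniform multi-hypergraph with a robust fractional clique decomposition
has a clique decomposition, and hence of the existence of designs.
The main step is a short sampling argument: the cliques of a sparse random
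hypergraph are generated, modulo a fixed integer, by a random subfamily that covers
each edge only polylogarithmically many times. We assume only
Bertrand's postulate and three standard concentration inequalities.
\end{abstract}

\section{Introduction}

An $(n,q,r,\lambda)$-\emph{design} is a collection of $q$-subsets of
$[n]=\{1,\dots,n\}$ that covers each $r$-subset exactly $\lambda$ times.
When $\lambda=1$ it is called a \emph{Steiner system}.
By counting the sets through $i$ given points, we see that a design can exist only if
$\binom{q-i}{r-i}$ divides $\lambda\binom{n-i}{r-i}$ for $0\le i\le r$.
The Existence Conjecture, which goes back to the nineteenth century,
asserted that these conditions suffice once $n$ is large in terms of $q$, $r$ and $\lambda$.
Keevash \cite{K} deduced it from a general theorem on clique decompositions
of hypergraphs. Here we prove that general theorem by a much simpler argument,
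which also gives better parameters.

\subsection{Results}

An \emph{$r$-graph} is identified with its set of edges, and $K^r_n$ is the complete
$r$-graph on $[n]$. An \emph{$r$-multigraph} on $[n]$ is a vector $G\in\mb{Z}^{K^r_n}$
with non-negative entries, and $e\in G$ means $G_e>0$.
Edges and $r$-graphs are regarded as $0/1$ vectors.
A \emph{clique} is a copy of $K^r_q$, and $K^r_q(G)$ is the set of cliques
with all edges in $G$. We call $G$ \emph{decomposable} if it is a sum of cliques,
that is, if it has a $K^r_q$-decomposition. Throughout, $q>r\ge1$ are fixed and
\[ k=\tbinom{q}{r}, \qquad h=3k^2(2q)^r. \]

\begin{defn}
For $J\in\mb{Z}^{K^r_n}$ and $f\sub[n]$ let $d_J(f)=\sum_{e\supseteq f}J_e$.
We call $J$ \emph{divisible} if $\binom{q-|f|}{r-|f|}$ divides $d_J(f)$ whenever $|f|\le r$.
\end{defn}

Cliques are divisible, and so are their integer combinations.
We first state the result for quasirandom $r$-graphs.

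\begin{defn}
Let $G$ be an $r$-graph on $[n]$ of density $d=|G|/\binom nr$.
It is \emph{$(c,h)$-typical} if for any $a\le h$ distinct $(r-1)$-sets $f_1,\dots,f_a$
there are $(1\pm ac)d^an$ vertices $v$ with $f_i\cup\{v\}\in G$ for all $i$.
\end{defn}

\begin{theo}\label{main}
There are $c_1>0$ and $n_0$, depending only on $q$ and $r$, such that every divisible
$(c,h)$-typical $r$-graph on $n>n_0$ vertices with density $d\ge n^{-1/(25h^2)}$
and $c\le c_1d^{3h}$ is decomposable.
\end{theo}

In the general theorem, typicality is replaced by two weaker conditions from \cite{K}.

\begin{defn}\label{def:ext}
An \emph{extension} is a pair $E=(F,H)$, where $H$ is an $r$-graph without isolated vertices
and $F=V(H)\cap[n]$. The vertices of $H$ outside $F$ and the edges of $H$ not contained in $F$
are \emph{new}, and their numbers are $v_E$ and $e_E$.
An \emph{embedding} of $E$ in $G$ is an injection $V(H)\to[n]$ that fixes $F$ pointwise and
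maps every new edge to an edge of $G$. Its \emph{image} is the set of images of the new edges.
Let $X_E(G)$ be the number of embeddings. We call $E$ \emph{$\omega$-dense} in $G$ if
$X_E(G)\ge\omega n^{v_E}$, and \emph{small} if $|H|\le h$.
We call $G$ \emph{$(\omega,h)$-extendable} if every small extension is $\omega$-dense in $G$.
\end{defn}

\begin{defn}\label{def:reg}
An $r$-multigraph $G$ on $[n]$ is \emph{$(K^r_q,c,\omega)$-regular} if its cliques
can be given weights $w_Q\in[\omega n^{r-q},\omega^{-1}n^{r-q}]$ so that
$\sum_{Q\ni e}w_Q=(1\pm c)G_e$ for every $e\in K^r_n$.
\end{defn}

\begin{theo}\label{main+}
There are $c_0>0$ and $n_0$, depending only on $q$ and $r$, with the following property.
Let $n>n_0$, $n^{-1/(24h)}\le\omega\le1$ and $c\le c_0\omega^3$. Then every divisible
$(K^r_q,c,\omega)$-regular $(\omega,h)$-extendable $r$-multigraph on $[n]$ is decomposable.
\end{theo}

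The existence of designs is the case $G=\lambda K^r_n$, $c=0$, $\omega=1/(2\lambda q!)$.

Theorems \ref{main} and \ref{main+} contain Theorems 1.4 and 1.10 of \cite{K}.
Indeed, with $h'=2^{50q^3}\ge h$ and $b=2^{3^{r+q}}$, the latter assumes
$\omega>n^{-1/(bh'^2)}$ and $c<c_0\omega^{h'}$, which imply our inequalities.
It also assumes that all extensions with $h'$ new edges are $\omega$-dense.
This implies our extendability condition, as a small extension can be padded
with vertex-disjoint new edges.

\subsection{Previous work}

Before \cite{K}, Wilson \cite{W3} had settled the case $r=2$,
R\"odl \cite{R} had constructed approximate designs, and
Graver and Jurkat \cite{GJ} and Wilson \cite{W4} had solved the relaxation
in which cliques may have negative multiplicities.
The proof in \cite{K} uses a randomised algebraic construction.
Glock, K\"uhn, Lo and Osthus \cite{GKLO} found a second proof by iterative absorption,
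and Delcourt and Postle \cite{DP} a third by refined absorption.
The third assumes the existence of an absorber for each single divisible $r$-graph,
of which Delcourt, Kelly and Postle \cite{DKP} later gave a short proof.
For $q=r+1$ and certain $n$ there is now also a deterministic construction \cite{CFL}.

The simplest earlier proof that we know, and the closest to ours,
is Keevash's short proof \cite{Kshort}, which is written out for $G=K^r_n$.
Its main work is the construction of an absorber, in two stages.
The first stage, based on the method of Keevash, Sah and Sawhney \cite{KSS},
finds an `integral absorber'. This is a sparse set of cliques, covering each edge at most twice,
whose integer span contains every divisible vector supported in a given sparse $r$-graph.
The second stage converts integral decompositions into genuine ones
by successive rounds of splitting, elimination and further elimination of signed cliques.
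We simplify both stages.

\subsection{Proof strategy}

Our framework is that of \cite{DP}, which is also used in \cite{Kshort}.
We take a sparse random $r$-graph $\Gamma$ and set aside the \emph{reserve} $R=G\cap\Gamma$.
We also set aside a sparse \emph{absorber} $A\sub G$, for which $A+L$ is decomposable
whenever $L\sub R$ is divisible. We decompose almost all of the rest of $G$,
cover the leftover using edges of $R$, and absorb what remains of $R$.

The absorber comes from three observations.
\begin{enumerate}
\item \emph{A random sample of the cliques of $\Gamma$ generates all of them}
modulo a fixed integer $N$ (Lemma \ref{sample}). In any set of cliques of $\Gamma$,
at most $|\Gamma|\log_2N$ are not generated by the others. By symmetry, a sample of
$O(|\Gamma|)$ cliques therefore generates any given clique with probability at least $1/2$.
Superimposing independent copies of the whole experiment, including $\Gamma$,
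makes the failure probability negligible.
\item \emph{The cliques of $\Gamma$ generate every divisible vector supported in $\Gamma$}
(Lemma \ref{generate}). An \emph{anti-edge} on an $r$-set $e$ is an $r$-graph $Q-e$,
where $Q$ is a clique containing $e$. Replacing every $r$-set by an anti-edge in $\Gamma$
is a linear map, and it carries integral decompositions in $K^r_n$ into $\Gamma$.
\item \emph{It is enough to subtract $L$ from a multigraph} (Lemma \ref{absorb}).
From (i) and (ii) we get a sparse multigraph $W$ such that $W-L$ is decomposable for all
divisible $L\sub\Gamma$. We place one anti-edge in $G$ for each edge of $W$.
The edges of $L$ complete their own anti-edges to cliques, and the decomposition of $W-L$
sorts the other anti-edges into groups that a single type of gadget can absorb.
\end{enumerate}

\subsection{Implementation}

We allow polylogarithmic losses everywhere, so edge multiplicities never have to be
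reduced to a constant. The multigraph $W$ need not lie in $G$, so a general $G$
costs almost no more than $K^r_n$.

What we believe to be new is the construction of the absorber through (i)--(iii).
Its ingredients have the following sources.
Working modulo $N$ in a sparse random $r$-graph, and bounding the number of generators
by the size of a finite group, are ideas from \cite{KSS,Kshort};
correcting multiples of $N$ locally goes back to \cite{K}.
The double counting in (i) is that of the sampling lemmas of Karger, Klein and Tarjan \cite{KKT}
and G\"artner and Welzl \cite{GW}, and amplification by independent copies is as in
Bollob\'as and Thomason \cite{BT}.
Our gadget (Lemma \ref{exchange}) is a variant of those in \cite{Kshort,DKP}.
Anti-edges appear in \cite{GKLO,DP}, and Postle \cite{P} interprets the absorber of \cite{DKP}
for a single $L$ by replacing the edges of a multigraph with anti-edges.
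Step (iii) is a version of this that serves every $L$ at once.

Outside the absorber, we use the regularity boosting of \cite{GKLO}.
For the nibble, we adapt to hypergraphs the online matching algorithm of
Blikstad, Svensson, Vintan and Wajc \cite{BSVW} and its martingale analysis.

\subsection{Organisation}

Section \ref{sec:prelim} collects our tools and Section \ref{sec:reserve} defines the reserve.
Section \ref{sec:approx} covers everything outside the reserve and the absorber.
Observations (i) and (ii) are proved in Section \ref{sec:int}, and (iii) in Section \ref{sec:ab}.
We assemble the proof of Theorem \ref{main+} in Section \ref{sec:conclude}.

\subsection{Notation and terminology}

We always assume that $n$ is large in terms of $q$. Constants in $O(\cdot)$ depend only on $q$,
and $\tO(x)$ means $O(x(\log n)^{O(1)})$. An event holds \emph{w.h.p.}\ if its failure
probability decays faster than every power of $n$, so we may intersect polynomially many such events.
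We write $a=b\pm c$ for $|a-b|\le c$.

An $r$-multigraph $J$ is \emph{$\theta$-bounded} if $d_J(f)\le\theta n$ for all $(r-1)$-sets $f$.
In that case $d_J(s)\le\theta n^{r-|s|}$ whenever $|s|<r$.
We sometimes view $J$ as a set containing $J_e$ distinguishable \emph{copies} of each $e$.
A \emph{lift} of $Q\in K^r_q(J)$ is then a set consisting of one copy of each edge of $Q$.

Besides $k\ge2$ and $h\ge\binom{q+r}{r}$, we use the parameters
\[ N=\prod_{i=0}^r\tbinom{q-i}{r-i},\qquad p=n^{-1/(4h)},\qquad
\eta=n^{-1/(6k)},\qquad t=\lceil\log^2n\rceil. \]
Note that $\eta\le p^{2k}$, and that the lower bound on $\omega$ in Theorem \ref{main+}
says $\omega\ge p^{1/6}$.

\section{Preliminaries}\label{sec:prelim}

This section provides the concentration inequalities, an embedding lemma,
the classical theorem on integral designs, and our one gadget.

\subsection{Concentration of probability}

We use the inequalities of Chernoff and McDiarmid (see \cite{McD})
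and of Freedman \cite{F}, in the following forms.

\begin{lemma}\label{conc} Let $a>0$.
\begin{enumerate}
\item If $X$ is a sum of independent variables with values in $[0,b]$ and $a\ge2\mb{E}X$,
then $\mb{P}(X\ge a)\le e^{-a/(6b)}$.
\item If $X$ is a function of independent variables, and changing the $i$th changes $X$ by
at most $b_i$, then $\mb{P}(|X-\mb{E}X|\ge a)\le2\exp(-2a^2/\sum_i b_i^2)$.
\item If $Z(0),\dots,Z(m)$ is a martingale whose increments are at most $b$ in absolute value
and have conditional variances that always sum to at most $v$, then
$\mb{P}(|Z(m)-Z(0)|\ge a)\le2\exp\big(-\frac{a^2}{2(v+ab)}\big)$.
\end{enumerate}
\end{lemma}

\subsection{Extensions}

As in \cite{K}, the typical case follows from the general one by counting embeddings.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{main+}]
Embedding the new vertices one at a time gives $X_E(G)=(1\pm c')d^{e_E}n^{v_E}$
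for all small $E$, where $c'=O(c+d^{-h}/n)$. Put $\omega=d^h/(2\cdot q!)\ge n^{-1/(24h)}$.
Then $c'\le c_0\omega^3$ if $c_1$ is small. Also $G$ is $(\omega,h)$-extendable, and
the constant weights $(q-r)!\,d^{1-k}n^{r-q}$ show that it is $(K^r_q,c',\omega)$-regular.
\end{proof}

A bounded multigraph obstructs few embeddings.

\begin{lemma}\label{avoid}
If $E$ is small and $D$ is $\theta$-bounded, then at most $h\theta n^{v_E}$
embeddings of $E$ in $K^r_n$ have an edge of $D$ in their image.
\end{lemma}

\begin{proof}
Choose the new edge that is mapped into $D$, and embed one of its new vertices last.
\end{proof}

All of our edge-disjoint embeddings will come from the next lemma.
A \emph{base} for $E=(F,H)$ is a non-zero $r$-multigraph $T$ on $[n]$ such that for
every new edge $f$ of $H$, the set $f\cap F$ is contained in an edge of $T$.

\begin{lemma}\label{embed}
Let $E_i=(F_i,H_i)$, $i\in I$, be small extensions with bases $T_i$, each $\gamma$-dense in an
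$r$-multigraph $G$. Suppose that $\sum_iT_i$ and $D$ are $\theta$-bounded,
where $\theta\le\gamma^2/\log^4n$. Put $\theta'=\theta\gamma^{-1}\log^3n$.
Then the $E_i$ have embeddings in $G$ whose images are edge-disjoint from each other
and from $D$, and have $\theta'$-bounded union.
\end{lemma}

\begin{proof}
We may assume $I\ne\es$, so that $\gamma\le1$, $\theta n\ge1$ and $|I|\le n^r$.
For each $i$ choose $t$ uniformly random embeddings of $E_i$ in $G$, all independently,
and call their images the \emph{candidates} for $i$. Let $U$ be the sum of all candidates.

Fix an $r$-set $g$. A candidate for $i$ can contain $g$ only if $s=g\cap F_i$ is a proper subset
of $g$ that lies in an edge of $T_i$. For given $s$ there are at most $\theta n^{r-|s|}$ such $i$,
and each of their candidates contains $g$ with probability at most $hr!\gamma^{-1}n^{|s|-r}$.
Hence $\mb{E}U_g=O(t\theta/\gamma)\le\theta'/2$. Each candidate has at most $h$ edges and
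$\theta'n\ge\log^3n$, so w.h.p.\ $U$ is $\theta'$-bounded by Lemma \ref{conc}(i).

Now fix $i$ and reveal the candidates for all other indices. If their sum $U_i$ is
$\theta'$-bounded, then by Lemma \ref{avoid} each candidate for $i$ independently meets $U_i+D$
with probability at most $2h\theta'/\gamma\le1/2$. Thus the probability that $U$ is
$\theta'$-bounded but for some $i$ all candidates meet $U_i+D$ is at most $n^r2^{-t}$.
So w.h.p.\ we can select for each $i$ a candidate that avoids $U_i+D$.
\end{proof}

\subsection{Integral designs}

We include a proof of the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{W4}.
The argument is a known one.

\begin{lemma}\label{GJW}
If $n\ge q+r$ then every divisible $J\in\mb{Z}^{K^r_n}$ is an integer combination of cliques.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $q>r\ge0$ at once; the case $r=0$ is trivial.
Let $n=q+r$, and suppose that $J=\sum_Q\Phi_QQ$ with rational $\Phi_Q$.
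The cliques through a set $f$ with $|f|\le r$ have total weight $d_J(f)/\binom{q-|f|}{r-|f|}$.
Each $Q$ is the only clique with no vertex in the $r$-set $[n]\sm V(Q)$, so by inclusion--exclusion
\[ \Phi_Q=\sum_{f\sub[n]\sm V(Q)}(-1)^{|f|}\,d_J(f)\Big/\tbinom{q-|f|}{r-|f|}. \]
Thus the linear map $\Phi\mapsto J$ is injective over $\mb{Q}$, and so bijective, as
$\binom nq=\binom nr$. The formula shows that $\Phi$ is integral when $J$ is divisible.

Now let $n>q+r$. The link $(J_{f\cup\{n\}}:f\in K^{r-1}_{n-1})$ is divisible for the parameters
$(q-1,r-1)$, so it is an integer combination of copies of $K^{r-1}_{q-1}$. Add the vertex $n$
to each of these and subtract the resulting combination of cliques from $J$.
What remains is divisible and supported in $K^r_{n-1}$, so we are done by induction.
\end{proof}

For any $r$-set $e$ the vector $Ne$ is divisible. Hence for any $(q+r)$-set $Z\supseteq e$
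there is a \emph{local decoder}
\begin{equation}\label{decode}
Ne=\sum_{Q:\,V(Q)\sub Z}\Psi^{e,Z}_Q\,Q,\qquad\text{with integers }\Psi^{e,Z}_Q=O(1).
\end{equation}

\subsection{Clique exchange}

The gadget absorbs a family of anti-edges, one on each edge of a clique.
These anti-edges may overlap in any way.

\begin{lemma}\label{exchange}
Let $Q$ be a clique in $K^r_n$, and for each $e\in Q$ let $P_e=Q_e-e$ be an anti-edge
on $e$ in $K^r_n$. Then there is a small extension $(F,H)$, with $F=\bigcup_eV(Q_e)$
and base $\sum_eQ_e$, whose set $B$ of new edges is such that
$B$ and $B+\sum_eP_e$ are both decomposable.
\end{lemma}

\begin{proof}
Take a prime $\ell\in[q,2q]$ and let $\Omega$ be the complete $q$-partite $r$-graph with parts
$\{i\}\times\mb{F}_\ell$, $i\in[q]$. A polynomial $g$ over $\mb{F}_\ell$ defines a clique
on $\{(i,g(i)):i\in[q]\}$. By interpolation, the polynomials of degree less than $r$ give a
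decomposition $\Upsilon^+$ of $\Omega$, and the monic polynomials of degree $r$ give a
decomposition $\Upsilon^-$. Let $Q_0\in\Upsilon^+$ come from the zero polynomial.
The clique of $\Upsilon^-$ containing an edge $I\times\{0\}$ of $Q_0$ comes from
$\prod_{i\in I}(x-i)$, so it has no other vertex in $Q_0$.
Therefore, given any cliques $K^+$ and $K^-$ with exactly $r$ common vertices, we can add
fresh vertices to form a copy of $\Omega$ with $K^+\in\Upsilon^+$ and $K^-\in\Upsilon^-$.
We say that this copy \emph{joins $K^+$ to $K^-$}.
(Fresh vertices lie outside $[n]$ and have not been used before.)

Let $\Omega_0$ be a copy of $\Omega$ in which $Q_0$ is $Q$ and all other vertices are fresh.
For each $e\in Q$, let $Q'_e$ be the clique containing $e$ in the decomposition $\Upsilon^-$
of $\Omega_0$; these cliques are distinct, as $V(Q'_e)\cap V(Q)=e$.
Let $Q''_e$ be a clique on $e$ and $q-r$ fresh vertices.
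Let $\Omega'_e$ join $Q'_e$ to $Q''_e$, and let $\Omega''_e$ join $Q''_e$ to $Q_e$.
The union $H$ of these $2k+1$ copies of $\Omega$ has at most $(2k+1)k\ell^r\le h$ edges.

The vertex sets of $\Omega_0$, $\Omega'_e$ and $\Omega''_e$ meet $F$ in $V(Q)$, $e$ and $V(Q_e)$
respectively. So $\sum_eQ_e$ is a base, and the edges of these copies inside $F$ form
$Q$, $\{e\}$ and $Q_e$ respectively. Next, $V(\Omega'_e)$ meets $V(\Omega_0)$ in $V(Q'_e)$,
meets $V(\Omega''_e)$ in $V(Q''_e)$, and for $f\ne e$ meets $V(\Omega'_f)$ in
$V(Q'_e)\cap V(Q'_f)$, which has fewer than $r$ vertices. All other pairs of copies meet only
inside $F$. Thus a new edge lies in two copies if it belongs to some $Q'_e$ or $Q''_e$,
and in one copy otherwise. This gives the first identity below, and the second
follows by adding $\sum_eP_e=\sum_eQ_e-Q$:
\begin{align*}
B&=\Big(\Omega_0-\sum_eQ'_e\Big)+\sum_e(\Omega'_e-Q''_e)+\sum_e(\Omega''_e-Q_e),\\
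B+\sum_eP_e&=(\Omega_0-Q)+\sum_e(\Omega'_e-Q'_e)+\sum_e(\Omega''_e-Q''_e).
\end{align*}
Each bracket in the first line is decomposed by the remaining cliques of its $\Upsilon^-$,
and each bracket in the second line by the remaining cliques of its $\Upsilon^+$.
\end{proof}

An embedding of $(F,H)$ is injective and fixes every $P_e$, so its image
has the same two decomposition properties as $B$.

\section{Reserve}\label{sec:reserve}

From now on $G$ satisfies the hypotheses of Theorem \ref{main+}, with $c_0$ small.
Regularity gives $(1-c)G_e\le\omega^{-1}$, so all $G_e\le2/\omega$.
Let $\Gamma$ contain each edge of $K^r_n$ independently with probability $p$.
The \emph{reserve} is the $r$-graph $R=\{e\in\Gamma:G_e>0\}$.

\begin{lemma}\label{reserve}
W.h.p.\ the following hold:
\begin{enumerate}
\item $\Gamma$ is $2p$-bounded;
\item every small extension $E$ is $\frac12\omega p^{e_E}$-dense in $R$;
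\item every edge lies in at most $2p^{k-1}n^{q-r}$ cliques of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{conc}(i). Up to renaming new vertices there are $n^{O(1)}$
small extensions $E=(F,H)$; fix one. For $1\le j\le r$ there are $O(n^j)$ edges with exactly $j$
vertices outside $F$, and each affects $X_E(R)$ by $O(n^{v_E-j})$. Edges inside $F$ have no effect.
The squares of these effects sum to $O(n^{2v_E-1})$, so by Lemma \ref{conc}(ii) w.h.p.
\[ X_E(R)=p^{e_E}X_E(G)\pm n^{v_E-1/3}. \]
As $\omega p^h\ge n^{-1/4-1/(24h)}\ge2n^{-1/3}$, this gives (ii).
The same estimate with $K^r_n$ and $\Gamma$ in place of $G$ and $R$ gives (iii).
\end{proof}

We need just one more property of $\Gamma$, which is shown to hold w.h.p.\ in Lemma \ref{sample}.
Outside that lemma, $\Gamma$ is a fixed $r$-graph satisfying the conclusions of both lemmas.

\section{Approximate decomposition}\label{sec:approx}

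Let $D\sub G$ be any $c_0\omega^3$-bounded $r$-graph, and put $G'=G-D$.
Eventually $D$ will consist of the reserve and the absorber.
In this section we find an exact fractional decomposition of $G'$,
round it, and cover the leftover with the help of $R$.

\subsection{Boost}

\begin{lemma}\label{boost}
There are $x_Q\in[0,2\omega^{-1}n^{r-q}]$ for $Q\in K^r_q(G')$ with $\sum_Qx_QQ=G'$.
\end{lemma}

\begin{proof}
With $w$ as in Definition \ref{def:reg}, put $w'_Q=w_Q\prod_{e\in Q}G'_e/G_e$ for $Q\in K^r_q(G)$.
This is zero unless $Q\in K^r_q(G')$, in which case $2^{-k}w_Q\le w'_Q\le w_Q$.
Fix $e\in G'$. By Lemma \ref{avoid}, at most $hc_0\omega^3n^{q-r}$ cliques through $e$
have another edge in $D$. Hence
\[ \sum_{Q\ni e}w'_Q=\frac{G'_e}{G_e}\big((1\pm c)G_e\pm hc_0\omega^2\big)=G'_e-\varepsilon_e,
\qquad\text{where }\varepsilon_e=O(c_0\omega^2). \]
Let $\mc{Z}_e$ be the family of $(q+r)$-sets $Z\supseteq e$ with all $r$-subsets in $G'$.
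Extendability and Lemma \ref{avoid} give $q!|\mc{Z}_e|\ge(\omega-hc_0\omega^3)n^q\ge\omega n^q/2$.
Define
\[ x=w'+\sum_{e\in G'}\frac{\varepsilon_e}{N|\mc{Z}_e|}\sum_{Z\in\mc{Z}_e}\Psi^{e,Z}. \]
Then $x$ is supported on $K^r_q(G')$, and $\sum_Qx_QQ=G'$ by \eqref{decode}.
A given clique is affected by $O(n^r)$ pairs $(e,Z)$, each contributing $O(c_0\omega n^{-q})$.
So $|x_Q-w'_Q|\le2^{-k}\omega n^{r-q}$ if $c_0$ is small, which gives the required bounds.
\end{proof}

\subsection{Nibble}

We round $x$ in a single pass through the cliques. Whenever a clique is rejected,
the later cliques that conflict with it are made more likely, by exactly the factor
that preserves their expected weights.

\begin{lemma}\label{nibble}
There is an $8\eta\omega^{-1}$-bounded $r$-multigraph $L'$ such that $G'-L'$ is decomposable.
\end{lemma}

\begin{proof}
Let $U$ be the set of copies of edges of $G'$. List the lifts of all cliques of $G'$ as
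$Q_1,\dots,Q_m\sub U$, and share each $x_Q$ equally among the lifts of $Q$ to get weights
$x_1,\dots,x_m$. Write $x(I)=\sum_{i\in I}x_i$ and $I_u=\{i:u\in Q_i\}$.
Two distinct edges lie in at most $n^{q-r-1}$ common cliques, so for distinct $u,v\in U$ we have
\[ x(I_u)=1\qquad\text{and}\qquad x(I_u\cap I_v)\le\delta:=2/(\omega n). \]
In particular all $x_i\le\delta$. Let $C_i=\{j<i:Q_j\cap Q_i\ne\es\}$.

For $i=1,\dots,m$ in turn, we select $Q_i$ with a probability $\pi_i$ determined by
the earlier steps, and let $\xi_i$ be the indicator that it is selected.
For $I\sub[m]$ and $u\in U$ put
\[ Y_I(j)=\prod_{i\in I,\,i\le j}\frac{1-\xi_i}{1-\pi_i},\qquad
a_u(j)=\prod_{i\in I_u,\,i\le j}(1-\pi_i). \]
Step $i$ is \emph{live} if $a_u(i-1)\ge\eta/2$ for all $u$. We take
$\pi_i=(1-\eta)x_iY_{C_i}(i-1)$ if step $i$ is live, and $\pi_i=0$ otherwise.
Call $I$ \emph{local} if it is covered by at most $k$ of the sets $I_u$; for example, $C_i$ is local.
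If $I$ is local and step $i$ is live, then $Y_I(i-1)\le\beta:=(2/\eta)^k=O(n^{1/6})$.
Hence $\pi_i\le\beta x_i\le1/2$, and the process is well defined.
The selected lifts are disjoint, since $Y_{C_i}(i-1)=0$ if an earlier selected lift meets $Q_i$.

\medskip\noindent\emph{Claim.}
Let $Z=\sum_\alpha\lambda_\alpha Y_{J_\alpha}$, for fixed local sets $J_\alpha$ and
$\lambda_\alpha\ge0$ with $\sum_\alpha\lambda_\alpha\le1$. Suppose that
$b_i:=\sum_{\alpha:\,i\in J_\alpha}\lambda_\alpha\le k\delta$ for all $i$.
Then w.h.p.\ $Z(m)=Z(0)\pm\eta/2$.

\medskip
Indeed,
\[ Z(i)-Z(i-1)=\frac{\pi_i-\xi_i}{1-\pi_i}\sum_{\alpha:\,i\in J_\alpha}\lambda_\alpha Y_{J_\alpha}(i-1), \]
which vanishes unless step $i$ is live. So $Z$ is a martingale, and its $i$th increment has
absolute value at most $2k\beta\delta$ and conditional variance at most
$2\pi_i(\beta b_i)^2\le2k\beta^3\delta\,x_ib_i$. Also
$\sum_ix_ib_i=\sum_\alpha\lambda_\alpha x(J_\alpha)\le k$.
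As $\beta^3\delta/\eta^2=O(\omega^{-1}n^{-1/3})=O(n^{-1/4})$,
the claim follows from Lemma \ref{conc}(iii).

\medskip
We apply the claim, for each $u\in U$ and each $(r-1)$-set $f$, to
\[ Z_u=\sum_{i\in I_u}x_iY_{C_i\sm I_u}\qquad\text{and}\qquad
Z_f=\frac{\omega}{2n}\sum_{u\in U:\,f\sub u}Y_{I_u}. \]
For $Z_u$ we have $b_j=0$ if $j\in I_u$, and
$b_j\le\sum_{v\in Q_j}x(I_u\cap I_v)\le k\delta$ otherwise.
For $Z_f$ there are at most $2n/\omega$ terms, and $b_j\le k\omega/(2n)\le k\delta$.
So we can fix an outcome in which all $Z_u(m)=1\pm\eta/2$ and all $Z_f(m)\le2$.

For $i\in I_u$ we have
$a_u(i-1)Y_{C_i}(i-1)=Y_{C_i\sm I_u}(m)\prod_{j\in I_u,\,j<i}(1-\xi_j)$. Therefore
\[ 1-a_u(m)=\sum_{i\in I_u}\pi_i\,a_u(i-1)\le(1-\eta)Z_u(m), \]
with equality if all steps are live and $u$ is in no selected lift.
The inequality gives $a_u(m)\ge\eta/2$ for every $u$. As $a_u$ is non-increasing,
all steps are live. If $u$ is in no selected lift, the equality now gives
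$a_u(m)\le2\eta$, so $Y_{I_u}(m)=1/a_u(m)\ge1/(2\eta)$.
As $Z_f(m)\le2$, at most $8\eta n/\omega$ such $u$ contain any given $f$.
We let $L'$ consist of these uncovered copies.
\end{proof}

\subsection{Cover}

\begin{lemma}\label{cover}
There is $R'\sub R$ such that $G'+R'$ is decomposable.
\end{lemma}

\begin{proof}
Take $L'$ from Lemma \ref{nibble}. For each copy of an edge $e$ in $L'$, consider the extension
of $e$ to a clique, with base $e$. By Lemma \ref{reserve}(ii) it is $\gamma$-dense in $R$,
where $\gamma=\frac12\omega p^{k-1}$. We have $8\eta/\omega\le\gamma^2/\log^4n$,
because $\eta\le p^{2k}$ and $\omega^3\ge p^{1/2}$.
So Lemma \ref{embed} gives edge-disjoint anti-edges in $R$, one for each copy.
If $R'$ is their union, then both $L'+R'$ and $G'-L'$ are decomposable.
\end{proof}

\section{Integral decomposition}\label{sec:int}

This section is the heart of the proof. We find one sparse set of cliques
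that expresses every divisible subgraph of $\Gamma$ with small integer coefficients.

\subsection{Bounded generation}

A set of cliques \emph{generates} a vector \emph{modulo $N$} if some integer
combination of its members is congruent to that vector modulo $N$.

\begin{lemma}\label{sample}
W.h.p.\ the random $r$-graph $\Gamma$ has a set $S\sub K^r_q(\Gamma)$ that generates
every clique of $\Gamma$ modulo $N$ and covers each edge $\tO(1)$ times.
\end{lemma}

\begin{proof}
Define $p_0$ by $(1-p_0)^t=1-p$, so that $p_0\ge p/t$, and put
\[ \sigma=2p_0^{1-k}\tbinom nr\tbinom nq^{-1}\log_2N<1. \]
We run $t$ independent trials. In trial $i$, we form $\Gamma_i$ by taking each edge of $K^r_n$
with probability $p_0$, and $M_i$ by taking each clique of $K^r_n$ with probability $\sigma$,
all independently. Then $\Gamma=\bigcup_i\Gamma_i$ has the correct distribution. Let
\[ S_i=K^r_q(\Gamma_i)\cap M_i\qquad\text{and}\qquad S=K^r_q(\Gamma)\cap\bigcup_iM_i. \]

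For any clique $Q$ of $K^r_n$, say that trial $i$ \emph{misses} $Q$ if
$(K^r_q(\Gamma_i\cup Q)\cap M_i)\sm\{Q\}$ does not generate $Q$ modulo $N$.
By symmetry, the probability $\mu$ of this event is the same for all $Q$.
The event does not depend on $\Gamma_i\cap Q$ or on whether $Q\in M_i$,
so it is independent of the event $Q\in S_i$.

Consider the cliques of $S_i$ that trial $i$ misses. None is generated modulo $N$ by the others,
so their subsets have distinct sums in $(\mb{Z}/N\mb{Z})^{\Gamma_i}$.
Hence there are at most $|\Gamma_i|\log_2N$ of them. Taking expectations,
\[ \tbinom nq\,p_0^k\,\sigma\mu\le\tbinom nr\,p_0\log_2N,\qquad\text{that is,}\qquad\mu\le1/2. \]
So with probability at least $1-n^q2^{-t}$ no clique is missed by all $t$ trials.
If $Q\sub\Gamma$ then $K^r_q(\Gamma_i\cup Q)\cap M_i\sub S$ for every $i$,
so in this event $S$ generates every clique of $\Gamma$ modulo $N$.

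Finally, condition on any $\Gamma$ satisfying Lemma \ref{reserve}(iii). Its cliques belong to $S$
independently, each with probability at most $t\sigma$. The number through a given edge has mean
at most $2t\sigma p^{k-1}n^{q-r}=O(t^k)$, so w.h.p.\ it is $O(t^k)$ by Lemma \ref{conc}(i).
\end{proof}

\begin{lemma}\label{generate}
Every divisible $J\in\mb{Z}^{K^r_n}$ supported in $\Gamma$ lies in the integer span
$\Lambda$ of $K^r_q(\Gamma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{reserve}(ii), every small extension has an embedding in $\Gamma$.
In particular, we can choose an anti-edge $P_e\sub\Gamma$ on each $e\in K^r_n$.
Let $\rho$ be the linear map on $\mb{Z}^{K^r_n}$ with $\rho(e)=P_e$.
For $e\in\Gamma$ the vector $e+\rho(e)$ is a clique of $\Gamma$, so $J+\rho(J)\in\Lambda$.
For any clique $Q$ of $K^r_n$, embedding the extension of Lemma \ref{exchange} gives
$B\sub\Gamma$ such that $B$ and $B+\rho(Q)$ are decomposable.
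Both are supported in $\Gamma$, so $\rho(Q)\in\Lambda$.
By Lemma \ref{GJW} we deduce $\rho(J)\in\Lambda$, and so $J\in\Lambda$.
\end{proof}

\subsection{Bounded integral decomposition}

Local decoders now remove the modulus, and adding a constant to all coefficients removes the signs.

\begin{lemma}\label{bddint}
There are a set $\mc{S}$ of cliques in $K^r_n$ and an integer $M\ge1$ such that
$W=M\sum_{Q\in\mc{S}}Q$ has the following properties:
\begin{enumerate}
\item $W$ is $\tO(p)$-bounded, and all $W_e=\tO(1)$;
\item for every divisible $L\sub\Gamma$, the vector $W-L$ is a non-negative integer
combination of $\mc{S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{embed} in $K^r_n$, with $\gamma=1/2$ and $\theta=2p$, to extend each
$e\in\Gamma$ to a copy of $K^r_{q+r}$ on a set $Z_e$. The $r$-graphs $\binom{Z_e}{r}-e$ are
edge-disjoint and have $\tO(p)$-bounded union. In particular, each $r$-set lies in at most two
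of the sets $Z_e$. Let $\mc{S}$ consist of the set $S$ from Lemma \ref{sample} and all
cliques inside the sets $Z_e$. Then (i) holds for any $M=\tO(1)$.

Let $L\sub\Gamma$ be divisible. By Lemmas \ref{generate} and \ref{sample} we can write
$L=\sum_{Q\in S}y_QQ+NJ$, with integers $0\le y_Q<N$ and an integer vector $J$.
This equation shows that $J$ is supported in $\Gamma$ and has entries $\tO(1)$.
Substituting \eqref{decode} with $Z=Z_e$ for each $Ne$, we obtain $L=\sum_{Q\in\mc{S}}\Phi_QQ$
with integers $|\Phi_Q|\le M$, for some $M=\tO(1)$ that does not depend on $L$.
Then $W-L=\sum_{Q\in\mc{S}}(M-\Phi_Q)Q$, which proves (ii).
\end{proof}

\section{Absorption}\label{sec:ab}

We turn $W$ into an absorber inside $G$ by two applications of Lemma \ref{embed}.

\begin{lemma}\label{absorb}
There is an $\tO(p\omega^{-2})$-bounded $r$-graph $A\sub G$, edge-disjoint from $R$,
such that $A+L$ is decomposable for every divisible $L\sub R$.
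\end{lemma}

\begin{proof}
Take $\mc{S}$ and $W$ from Lemma \ref{bddint}, and let $U$ be the set of copies of edges of $W$.
In both applications we have $\gamma=\omega$ and $\theta=\tO(p/\omega)$,
so the condition $\theta\le\gamma^2/\log^4n$ follows from $\omega^3\ge p^{1/2}$.

First, for each $u\in U$, which is a copy of some $e$, we embed in $G$ an anti-edge $P_u$ on $e$.
The bases $e$ sum to $W$. So we can make the $P_u$ edge-disjoint from each other and from $R$,
with $A_1=\sum_uP_u$ being $\tO(p/\omega)$-bounded.

Second, for each lift $K\sub U$ of each clique in $\mc{S}$, we embed in $G$ the extension that
Lemma \ref{exchange} provides for the anti-edges $(P_u:u\in K)$, and call its image $B_K$.
As $W$ has multiplicities $\tO(1)$, each edge lies in $\tO(1)$ cliques of $\mc{S}$,
and each of these has $\tO(1)$ lifts. So the bases sum to at most $\tO(1)(W+A_1)$,
which is $\tO(p/\omega)$-bounded. We can therefore make the $B_K$ edge-disjoint from each other
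and from $R+A_1$, so that
\[ A=\sum_{u\in U}P_u+\sum_KB_K \]
is an $\tO(p\omega^{-2})$-bounded $r$-graph.

Now let $L\sub R$ be divisible. By Lemma \ref{bddint}(ii), we can partition $U$ into one copy
$u(e)$ of each $e\in L$ and a family $\mc{K}$ of lifts of cliques in $\mc{S}$. Then
\[ A+L=\sum_{e\in L}\big(e+P_{u(e)}\big)
+\sum_{K\in\mc{K}}\Big(B_K+\sum_{u\in K}P_u\Big)+\sum_{K\notin\mc{K}}B_K. \]
The terms of the first sum are cliques, and those of the other two are decomposable
by Lemma \ref{exchange}.
\end{proof}

\section{Conclusion}\label{sec:conclude}

It remains to combine the absorber with the approximate decomposition.

\begin{proof}[Proof of Theorem \ref{main+}]
Fix $\Gamma$ and $R$ satisfying Lemmas \ref{reserve} and \ref{sample}, and take $A$ from
Lemma \ref{absorb}. The case $L=\es$ of that lemma shows that $A$ is divisible.
As $p\omega^{-2}\le p^{1/6}\omega^3$, the $r$-graph $D=A+R$ is $c_0\omega^3$-bounded.
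So by Lemma \ref{cover} there is $R'\sub R$ such that $G-A-R+R'$ is decomposable.
Put $L=R\sm R'$. Then
\[ G=(G-A-R+R')+(A+L). \]
As $G$, $A$ and the first bracket are divisible, so is $L$.
Hence $A+L$ is decomposable by Lemma \ref{absorb}, and so is $G$.
\end{proof}

\noindent\textbf{Remarks.}
The construction in Sections \ref{sec:int} and \ref{sec:ab} uses only the extendability of $G$.
Regularity is needed only in Section \ref{sec:approx}, and the divisibility of $G$ only in the last step.

The logarithmic factors have a price. An edge of our absorber may lie in polylogarithmically many
of the cliques used for absorption, whereas \cite{DP} achieves a constant.
We have also not computed $n_0$, for which \cite{Kshort} gives an explicit value in the case of
Steiner systems.

\begin{thebibliography}{99}

\bibitem{BSVW} J. Blikstad, O. Svensson, R. Vintan and D. Wajc,
Online edge coloring is (nearly) as easy as offline, arXiv:2402.18339.

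\bibitem{BT} B. Bollob\'as and A. Thomason, Threshold functions,
\emph{Combinatorica} 7 (1987), 35--38.

\bibitem{CFL} F. Cui, T. Feng, H. Liu, L. Xu, S. Yu and B. Zhao,
Deterministic polynomial-time constructions of Steiner systems $S(t,t+1,v)$, arXiv:2612.48332.

\bibitem{DKP} M. Delcourt, T. Kelly and L. Postle,
A short proof of the existence of $K_q^r$-absorbers, arXiv:2412.09710.

\bibitem{DP} M. Delcourt and L. Postle,
Refined absorption: a new proof of the Existence Conjecture, arXiv:2402.17855.

\bibitem{F} D. A. Freedman, On tail probabilities for martingales,
\emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{GW} B. G\"artner and E. Welzl,
A simple sampling lemma: analysis and applications in geometric optimization,
\emph{Discrete Comput. Geom.} 25 (2001), 569--590.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus,
The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,
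\emph{Mem. Amer. Math. Soc.} 284 (2023), no. 1406.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs,
\emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{KKT} D. R. Karger, P. N. Klein and R. E. Tarjan,
A randomized linear-time algorithm to find minimum spanning trees,
\emph{J. ACM} 42 (1995), 321--328.

\bibitem{K} P. Keevash, The existence of designs, arXiv:1401.3665 (2014, revised 2024).

\bibitem{Kshort} P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.

\bibitem{KSS} P. Keevash, A. Sah and M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{McD} C. McDiarmid, Concentration, in
\emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

\bibitem{P} L. Postle, Refined absorption: a new proof of the Existence Conjecture
and its applications to extremal and probabilistic design theory, arXiv:2510.19978.

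\bibitem{R} V. R\"odl, On a packing and covering problem,
\emph{European J. Combin.} 6 (1985), 69--78.

\bibitem{W4} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something,
\emph{Utilitas Math.} 4 (1973), 207--215.

\bibitem{W3} R. M. Wilson, An existence theory for pairwise balanced designs III:
proof of the existence conjectures, \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.

\end{thebibliography}

\end{document}
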